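\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\sS}{\mathrm{s}\mathcal{S}}
\newcommand{\Seg}{(\sS_0)_{\mathrm{seg}}}
\newcommand{\Equ}{\sS_{\mathrm{equ}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bor}{\int_G\Sp^{\mathbb{B}G}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\hMap}{\Map^{\mathrm{h}}}

\title{A levelwise approach to truncation and rectification
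of coherent group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz and Prasma proved that applying the $n$'th Postnikov functor to each
level of a Segal group action gives its $n$-truncation in their integral model
category, and that the resulting tower converges. We give a short proof, by
embedding that category in a category of diagrams of spaces. We also verify the
model structure directly, and deduce their global rectification theorem from an
explicit zig-zag of bisimplicial sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simplicial group acting on a simplicial set, or \textbf{space},
$X$. Up to homotopy the action can be recovered from the projection of its Borel
construction to the classifying space $\overline{W}G$ (see~\cite{DDK}). It can
also be recovered from the map of bar constructions
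$X\times G^\bullet\to G^\bullet$. If the product decompositions in this last map
are only required to hold up to weak equivalence, as in Segal's theory of loop
spaces~\cite{Seg}, one arrives at the \textbf{Segal group actions} of
Prasma~\cite{Pra}.

For each of these descriptions there is a model category in which the group is
free to vary. Those for strict actions and for spaces over classifying spaces
were built and compared by Harpaz and Prasma in~\cite{HP1}. In~\cite{HP2} the
same authors built the third, an \textbf{integral model category} $\E$ whose
fibrant objects are the Segal group actions, and proved it equivalent to the
other two. They then showed that $n$-truncation in $\E$ is given by the levelwise
Postnikov functor $P_n$, and that Postnikov towers in $\E$ converge. This
truncation theorem is our main concern.

The proof in~\cite{HP2} truncates the group first and the action afterwards. A
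comparison with the $\infty$-categorical Grothendieck construction provides a
fibre sequence of mapping spaces, and from it a description of truncation in any
integral model category. Applied to $\E$, this yields a relative Postnikov
section of a fibrant replacement over the truncated group. A connectivity
estimate for classifying spaces is then needed to recognize the outcome as the
levelwise one.

We truncate the group and the action together. An object of $\E$ is a diagram of
spaces indexed by $\Delta^{\mathrm{op}}\times[1]$, and the inclusion of $\E$ into
the category of all such diagrams is a fully faithful right Quillen functor.
Derived maps into a Segal group action are therefore just derived maps of
diagrams. Diagrams are truncated levelwise, and $P_n$ preserves the Segal
conditions because they involve only finite products. This proves the theorem
without any of the steps listed above. In particular we neither use nor reprove
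the results of~\cite[\S4]{HP2} on arbitrary integral model categories.

The argument is carried out in \S\ref{s:trunc}. So that no result of~\cite{HP2}
is assumed, we first construct $\E$ in \S\ref{s:model}. There we also reprove
the rectification theorem, by showing that the functor which regards a simplicial
set as a discrete simplicial space is a homotopy inverse to the diagonal. This
replaces the fibrewise comparison of~\cite{HP2} and its use of Jardine's theorem
on diagonals of fibrations. As in~\cite{HP2}, the fibres of $\E$ are defined
using a model structure of Rezk, Schwede and Shipley~\cite{RSS}, and
rectification relies on Segal's delooping theorem and on the comparison made
in~\cite{HP1}. The truncation and convergence theorems do not depend on
rectification.

The ingredients have precedents. That product-preserving functors such as $P_n$
carry Segal group actions to Segal group actions is due to
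Prasma~\cite[\S5]{Pra}; for a recent use in $\infty$-topoi see~\cite{Con}. Our
identification of the truncation follows the pattern of Lurie's description of
truncation for product-preserving presheaves~\cite[Remark~5.5.8.26]{Lur}.
Factoring and lifting in two stages is the usual way of gluing model structures
(see~\cite{Sta,HP1,Shu}), and the zig-zag of \S\ref{ss:rect} is a variant of
Illusie's total d\'ecalage, which Stevenson~\cite{Ste} used to simplify related
comparisons. Our contribution is to show that these devices suffice for the
theorems of~\cite{HP2} on group actions.

\section{Preliminaries}

We write $\Sp$ for the category of spaces, with the Kan--Quillen model structure.
Categories of diagrams of spaces carry the \textbf{injective} model structure,
whose cofibrations and weak equivalences are levelwise, unless we say otherwise.

\subsection{Model categories}

We use the basic theory of model categories as in~\cite{Hir}, and denote derived
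mapping spaces by $\hMap$. If $L\dashv U$ is a Quillen adjunction then $L$
preserves weak equivalences between cofibrant objects, $U$ preserves those
between fibrant objects, and $\hMap(LV,T)\simeq\hMap(V,UT)$ naturally for $V$
cofibrant and $T$ fibrant.

A left proper combinatorial model category has a left Bousfield localization at
any set of maps~\cite[Theorem~4.7]{Bar}. The localization has the same
cofibrations, and its fibrant objects are the local fibrant objects. A left
Quillen functor whose derived functor inverts the given maps remains left Quillen
on the localization.

\begin{defn}
Let $n\geq0$. A space is \textbf{$n$-truncated} if its homotopy groups above
degree $n$ vanish at all base points. An object $T$ of a model category $\M$ is
\textbf{$n$-truncated} if all the spaces $\hMap_\M(V,T)$ are. A map $V\to V'$ is
an \textbf{$n$-truncation} if $V'$ is $n$-truncated and
$\hMap_\M(V',T)\to\hMap_\M(V,T)$ is a weak equivalence for all $n$-truncated $T$.
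\end{defn}

\subsection{Truncation of spaces and of diagrams}

For a space $K$ put $P_nK=\cosk_{n+1}\Ex^\infty K$. These Kan complexes form the
classical Postnikov tower of $K$: each map $K\to P_nK$ is an $n$-truncation, and
$K\to\holim_nP_nK$ is a weak equivalence. The functor $P_n$ preserves weak
equivalences and finite products, including the point. We apply it to diagrams
levelwise. The next lemma is standard.

\begin{lem}\label{l:diagrams}
Let $\I$ be a small category. An object of $\Sp^\I$ is $n$-truncated if and only
if it is levelwise $n$-truncated, and $V\to P_nV$ is an $n$-truncation for every
$V\in\Sp^\I$.
\end{lem}

\begin{proof}
Since $\hMap(\I(i,-),T)\simeq T(i)$, the levels of an $n$-truncated diagram $T$
are $n$-truncated. Conversely, suppose that all $T(i)$ are $n$-truncated. The bar
resolution of $V$ by free diagrams gives a natural equivalence (cf.~\cite{DK})
\[
\hMap(V,T)\simeq\holim_{[k]\in\Delta}\ \prod_{i_0\to\cdots\to i_k}
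\hMap_\Sp\bigl(V(i_0),T(i_k)\bigr).
\]
Each factor is $n$-truncated, hence so is the homotopy limit. Moreover, the map
$V\to P_nV$ induces a weak equivalence on each factor, hence on the homotopy
limit.
\end{proof}

\subsection{Two global models for group actions}\label{ss:global}

This subsection is needed only in \S\ref{ss:rect} and in
Corollary~\ref{c:strict}. Let $\Sp_0$ be the category of spaces with a single
vertex. It is a model category whose cofibrations and weak equivalences are those
of $\Sp$ (see~\cite[\S V.6]{GJ}). Let $\E'=\int_{B\in\Sp_0}\Sp_{/B}$ be the
category of maps of spaces $Y\to B$ with $B\in\Sp_0$, and let $\Bor$ be the
category of pairs $(G,X)$ consisting of a simplicial group and a $G$-space.

\begin{thm}[{\cite[\S6.2]{HP1}}]\label{t:HP}
Both categories have integral model structures, with componentwise weak
equivalences. The cofibrations of $\E'$ are the componentwise monomorphisms, and
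$(G,X)$ is fibrant when $X$ is a Kan complex. The Borel construction
\[
\Phi^R(G,X)=\bigl(WG\times_GX\to\overline{W}G\bigr)
\]
is the right adjoint of a Quillen equivalence between $\E'$ and $\Bor$.
\end{thm}

\section{The integral model category of Segal group actions}\label{s:model}

We treat the base of the integral model structure in \S\ref{ss:groups}, the
structure itself in \S\ref{ss:construction}, and its comparison with strict
actions in \S\ref{ss:rect}.

Let $\sS$ be the category of simplicial spaces, on which the injective and Reedy
model structures agree. For $X\in\sS$ we write $X_{p,q}$ for the set of
$q$-simplices of $X_p$, and $|X|$ for the diagonal. The functor $|-|$ sends
levelwise weak equivalences to weak equivalences~\cite[\S IV.1]{GJ}. For a space
$K$, let $\delta K$ be the simplicial space with $(\delta K)_{p,q}=K_p$, so that
$|\delta K|=K$.

Let $\sS_0\subseteq\sS$ be the full subcategory of \textbf{reduced} objects,
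those $A$ with $A_0=*$. It is reflective, with reflection
$A^{\red}_k=A_k/A_0$, and it is locally presentable. Let
$\D=\Sp^{\Delta^{\mathrm{op}}\times[1]}$ be the category of maps $X\to A$ of
simplicial spaces, and let
\[
\E=\int_{A\in\sS_0}\sS_{/A}\ \subseteq\ \D
\]
be the full subcategory on which $A$ is reduced. The inclusion has the left
adjoint $L(X\to A)=(X\to A^{\red})$, so $\E$ is complete and cocomplete. The
\textbf{levels} of $X\to A$ are the spaces $X_k$ and $A_k$.

\subsection{Segal groups and their actions}\label{ss:groups}

\begin{defn}\label{d:segal}
An object $X\to A$ of $\E$ satisfies the \textbf{Segal conditions} if the
following maps are weak equivalences:
\begin{enumerate}[(a)]
\item the maps $A_k\to A_1^k$ given by the edges $\{i-1,i\}$, for $k\geq2$, and
the map $A_2\to A_1\times A_1$ given by the edges $\{0,1\}$ and $\{0,2\}$;
\item the two maps $X_k\to X_0\times A_k$ given by the first and by the last
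vertex of $[k]$, for $k\geq1$.
\end{enumerate}
A \textbf{Segal group} is a Reedy fibrant $A\in\sS_0$ satisfying (a). A
\textbf{Segal group action} is a Reedy fibration $X\to A$ to a Segal group which
satisfies (b).
\end{defn}

Given the other conditions in (a), the last map there is the shear map
$(a,b)\mapsto(a,ab)$ of the homotopy associative $H$-space $A_1$. It is a weak
equivalence exactly when $\pi_0A_1$ is a group. Thus these are the notions used
in~\cite{HP2}. The following model structure is that of~\cite[\S3.1]{HP2}, and
is obtained in the same way.

\begin{pro}\label{p:seg}
There is a model structure $\Seg$ on $\sS_0$ whose cofibrations are the
monomorphisms and whose fibrant objects are the Segal groups. Levelwise weak
equivalences are weak equivalences in it, and its (trivial) fibrations are
(trivial) Reedy fibrations.
\end{pro}

\begin{proof}
Reedy factorizations are constructed degree by degree, and for a map of reduced
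objects we may begin with $*\to*\to*$. The Reedy model structure therefore
restricts to $\sS_0$. By adjunction it is generated by the reductions of the
generating (trivial) cofibrations of $\sS$, and it is left proper because all
objects are cofibrant. Localize it at the maps
\begin{equation}\label{e:maps}
(\delta K)^{\red}\lrar(\delta\Delta^k)^{\red},
\end{equation}
where $K\subseteq\Delta^k$ is either the union of the edges $\{i-1,i\}$, for
$k\geq2$, or the horn $\Lambda^2_0\subseteq\Delta^2$. By adjunction, mapping
\eqref{e:maps} into a Reedy fibrant $A$ gives the maps in~(a). The local fibrant
objects are thus the Segal groups. The remaining assertions hold for any left
Bousfield localization.
\end{proof}

A model structure is determined by its cofibrations and fibrant objects (Joyal;
see~\cite[Theorem~15.3.1]{Rie}), so it does not matter that~\cite{HP2} localizes
at a different set of maps.

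\subsection{Verification of the model structure}\label{ss:construction}

Call a Reedy fibration $X\to Y$ \textbf{equifibred} if for each face operator
$d_i$ the map $X_k\to X_{k-1}\times_{Y_{k-1}}Y_k$ is a weak equivalence.

\begin{thm}[{\cite[Theorem~3.6 and Lemma~4.3]{RSS}}]
There is a model structure $\Equ$ on $\sS$ in which the cofibrations are the
monomorphisms, the fibrations are the equifibred Reedy fibrations, and $f$ is a
weak equivalence if and only if $|f|$ is one.
\end{thm}

The integral model structure of~\cite{HP2} has base $\Seg$, and its fibres are
the slices of $\Equ$. Written out, its definition reads as follows.

\begin{defn}\label{d:integral}
A map $(X\to A)\to(Y\to B)$ in $\E$ is
\begin{enumerate}
\item a \textbf{weak equivalence} (resp.\ \textbf{cofibration}) if $A\to B$ is
one in $\Seg$ and $X\to Y$ is one in $\Equ$;
\item a \textbf{fibration} if $A\to B$ is one in $\Seg$ and $X\to Y\times_BA$ is
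one in $\Equ$.
\end{enumerate}
\end{defn}

\begin{pro}\label{p:model}
These classes make $\E$ a model category. Every object is cofibrant, and the
fibrant objects are the Segal group actions.
\end{pro}

\begin{proof}
The retract and two-out-of-three axioms are inherited, and all objects are
evidently cofibrant. If $A\to B$ is a trivial fibration in $\Seg$ then it is a
trivial Reedy fibration, and so is $Y\times_BA\to Y$. Hence a map in $\E$ is a
trivial fibration if and only if both $A\to B$ and $X\to Y\times_BA$ are.

To obtain either factorization, factor $A\to A'\to B$ in $\Seg$ and then factor
$X\to X'\to Y\times_BA'$ in the same way in $\Equ$. To solve either kind of
lifting problem, of $(X''\to A'')\to(Y''\to B'')$ against
$(X\to A)\to(Y\to B)$, first choose a lift $B''\to A$ in $\Seg$. It determines a
map $Y''\to Y\times_BA$, and it remains to lift $X''\to Y''$ against
$X\to Y\times_BA$ in $\Equ$. This proves the axioms.

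An object $X\to A$ is fibrant when $A$ is a Segal group and $X\to A$ is an
equifibred Reedy fibration. Given a Reedy fibration $X\to A$, call
$\sigma\colon[m]\to[k]$ Cartesian if $X_k\to X_m\times_{A_m}A_k$ is a weak
equivalence. By pasting of homotopy pullbacks, if $\sigma$ is Cartesian then
$\tau$ is Cartesian if and only if $\tau\sigma$ is. Every vertex $[0]\to[k]$ is
a composite of cofaces, and every coface preserves the first or the last vertex.
So all cofaces are Cartesian if and only if all first and last vertices are,
which is condition~(b).
\end{proof}

\subsection{Rectification}\label{ss:rect}

The diagonal $\sS\to\Sp$ has the right adjoint $(CY)_k=Y^{\Delta^k}$. Its
restriction $\sS_0\to\Sp_0$ has the right adjoint $\Omega_\bullet B\subseteq CB$
consisting of the maps which send all vertices of $\Delta^k$ to the base point.
Hence the componentwise diagonal $|-|\colon\E\to\E'$ has the right adjoint
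\[
\Psi^R(Y\to B)=\bigl(CY\times_{CB}\Omega_\bullet B\lrar\Omega_\bullet B\bigr).
\]
We use Segal's theorem~\cite[Proposition~1.5]{Seg} in the following form: for a
Segal group $A$, the natural map from $A_1$ to the derived loop space of $|A|$ is
a weak equivalence. It has a familiar consequence (cf.~\cite[\S3.1]{HP2}).

\begin{lem}\label{l:we}
A map $f$ is a weak equivalence in $\Seg$ if and only if $|f|$ is a weak
equivalence.
\end{lem}

\begin{proof}
The functor $|-|\colon\sS_0\to\Sp_0$ is left Quillen for the Reedy structure. It
sends \eqref{e:maps} to $K/K_0\to\Delta^k/K_0$, a pushout of the trivial
cofibration $K\to\Delta^k$. It is therefore left Quillen on $\Seg$, and preserves
all weak equivalences. For the converse we may now assume, by fibrant
replacement, that $f$ is a map of Segal groups. If $|f|$ is a weak equivalence
then so is $f_1$ by Segal's theorem, and so is every $f_k$ by~(a).
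\end{proof}

\begin{lem}\label{l:zigzag}
There are a functor $Q\colon\sS\to\sS$ preserving reduced objects and natural
maps
\[
\delta|X|\xleftarrow{\ \alpha\ }QX\xrightarrow{\ \beta\ }X
\]
such that $|\alpha|$ and $|\beta|$ are weak equivalences.
\end{lem}

\begin{proof}
Let $[p]\star[q]=[p+1+q]$ be the ordinal sum. Define $QX$ by restricting $X$
along $([p],[q])\mapsto([p],[p]\star[q])$, so that $(QX)_{p,q}=X_{p,p+1+q}$. If
$X_0=*$ then $(QX)_0=*$. The inclusions of $[p]$ and of $[q]$ in $[p]\star[q]$
induce $\alpha$ and $\beta$.

For fixed $p$, the map $\alpha_p$ is the augmentation of the simplicial set
$X_{p,p+1+\bullet}$ to the set $X_{p,p}$. The operator $s_p$ of $X_p$ is an extra
degeneracy for it. Thus $\alpha$ is a levelwise weak equivalence, and $|\alpha|$
is a weak equivalence.

In degree $m$ the maps $|\alpha|,|\beta|\colon X_{m,2m+1}\to X_{m,m}$ are induced
by the two inclusions $[m]\to[m]\star[m]$. For a simplex $t\colon[m]\to[1]$ of
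$\Delta^1$ define
\[
j_t\colon[m]\to[m]\star[m],\qquad j_t(i)=i+(m+1)\,t(i).
\]
This map is monotone, and $j_t\theta=(\theta\star\theta)j_{t\theta}$ for every
$\theta\colon[l]\to[m]$. Hence $(x,t)\mapsto j_t^*x$ is a simplicial homotopy
from $|\alpha|$ to $|\beta|$, and $|\beta|$ is a weak equivalence too.
\end{proof}

\begin{thm}\label{t:rect}
The adjunction $|-|\dashv\Psi^R$ is a Quillen equivalence between $\E$ and $\E'$.
Consequently $\Lambda^R=\Psi^R\Phi^R$ is the right adjoint of a Quillen
equivalence between $\E$ and $\Bor$.
\end{thm}

\begin{proof}
The functor $|-|\colon\E\to\E'$ preserves cofibrations, and by Lemma~\ref{l:we}
it preserves and reflects weak equivalences. In particular it is left Quillen.
Applied componentwise, $\delta$ is a section $\E'\to\E$ of $|-|$, and so
preserves weak equivalences. Lemma~\ref{l:zigzag}, applied componentwise,
connects $\delta|-|$ to the identity of $\E$ by natural weak equivalences. Thus
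$|-|$ induces an equivalence of homotopy categories. For the second assertion,
compose with Theorem~\ref{t:HP}.
\end{proof}

\section{Truncation of Segal group actions}\label{s:trunc}

Let $Z=(X\to A)$ be a Segal group action, and write $P_nZ=(P_nX\to P_nA)$. We
come to the two main statements (Theorems~\ref{t:trunc} and~\ref{t:conv}):
\begin{itemize}
\item the map $Z\to P_nZ$ is an $n$-truncation in $\E$;
\item the object $Z$ is the homotopy limit in $\E$ of the tower $\{P_nZ\}$.
\end{itemize}

\subsection{Levelwise truncation}

\begin{lem}\label{l:embed}\
\begin{enumerate}
\item The inclusion $\E\to\D$ is right Quillen. Thus, for a Segal group action
$T$, there is an equivalence natural in $V\in\D$
\begin{equation}\label{e:map}
\hMap_\E(LV,T)\simeq\hMap_\D(V,T).
\end{equation}
\item If $V\in\E$ satisfies the Segal conditions, then any weak equivalence
$V\to T$ in $\E$ with fibrant target is a levelwise weak equivalence.
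\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(X\to A)\to(Y\to B)$ is a (trivial) fibration in $\E$, then $A\to B$ and
$X\to Y\times_BA$ are (trivial) Reedy fibrations. This is the usual description
of the injective (trivial) fibrations of the arrow category $\D$ of $\sS$. Since
all objects of $\D$ are cofibrant, \eqref{e:map} follows.

(2) Write $V=(Y\to B)$. Factor $B\to B'\to*$ in $\sS_0$, and then
$Y\to Y'\to B'$, as a levelwise trivial cofibration followed by a Reedy
fibration. The Segal conditions are invariant under levelwise weak equivalence,
so $V'=(Y'\to B')$ is a Segal group action. As $V\to V'$ is a trivial cofibration
in $\E$, the given map extends to $V'\to T$. The extension is a weak equivalence
between fibrant objects, hence a levelwise one by~(1).
\end{proof}

Since $P_n$ preserves the point, products and weak equivalences, $P_nZ$ lies in
$\E$ and satisfies the Segal conditions. Lemma~\ref{l:embed}(2) therefore applies
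to $P_nZ$.

\begin{thm}\label{t:trunc}
Let $Z=(X\to A)$ be a Segal group action and let $n\geq0$.
\begin{enumerate}
\item The object $Z$ is $n$-truncated in $\E$ if and only if all of its levels
are $n$-truncated, or equivalently, if and only if $A_1$ and $X_0$ are.
\item The natural map $Z\to P_nZ$ is an $n$-truncation in $\E$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $LV=V$ for every $V\in\E$. So \eqref{e:map} shows that $Z$ is
$n$-truncated in $\E$ if and only if it is $n$-truncated in $\D$, which by
Lemma~\ref{l:diagrams} is a levelwise condition. The last equivalence follows
from $A_k\simeq A_1^k$ and $X_k\simeq X_0\times A_1^k$.

(2) A fibrant replacement of $P_nZ$ is levelwise $n$-truncated by
Lemma~\ref{l:embed}(2), so $P_nZ$ is $n$-truncated in $\E$ by~(1). Let $T\in\E$
be any $n$-truncated object. We may assume that $T$ is fibrant, and then it is
$n$-truncated in $\D$. Now \eqref{e:map} identifies
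$\hMap_\E(P_nZ,T)\to\hMap_\E(Z,T)$ with
\[
\hMap_\D(P_nZ,T)\lrar\hMap_\D(Z,T),
\]
which is a weak equivalence by Lemma~\ref{l:diagrams}.
\end{proof}

\subsection{Convergence}

\begin{thm}\label{t:conv}
For every Segal group action $Z$, the map $Z\to\holim_nP_nZ$ to the homotopy
limit in $\E$ is a weak equivalence.
\end{thm}

\begin{proof}
Choose compatible weak equivalences $P_nZ\to T_n$ to a tower of fibrations
between fibrant objects of $\E$, so that the homotopy limit is $\lim_nT_n$. By
Lemma~\ref{l:embed}(2) these are levelwise weak equivalences. Evaluation at a
level $i$ is a right Quillen functor on $\D$, hence on $\E$. Therefore
\[
(\lim\nolimits_nT_n)(i)=\lim\nolimits_nT_n(i)\simeq\holim_nP_n\bigl(Z(i)\bigr).
\]
As Postnikov towers of spaces converge, $Z\to\lim_nT_n$ is a levelwise weak
equivalence, and so a weak equivalence in $\E$.
\end{proof}

Finally we recover the tower of strict actions of~\cite[\S5.1]{HP2}, in explicit
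form. Because $P_n$ preserves finite products up to isomorphism, an action of a
simplicial group $G$ on $X$ induces an action of the simplicial group $P_nG$ on
$P_nX$.

\begin{cor}\label{c:strict}
In $\Bor$ the maps $(G,X)\to(P_nG,P_nX)$ are $n$-truncations, and they exhibit
$(G,X)$ as $\holim_n(P_nG,P_nX)$.
\end{cor}

\begin{proof}
We may assume that $X$ is a Kan complex. Put $Z=\Lambda^R(G,X)$ and
$Z^{(n)}=\Lambda^R(P_nG,P_nX)$; these are Segal group actions. Write
$Z=(Y\to A)$. By the formulas for $\Phi^R$ and $\Psi^R$ we have $Y_0\cong X$,
while $A_1$ is the loop space of $\overline{W}G$, which is naturally weakly
equivalent to $G$. The same holds for $Z^{(n)}$. Thus $Z\to Z^{(n)}$ is an
$n$-truncation at these two levels, and by the Segal conditions at every level.
It follows that
\[
P_nZ\lrar P_nZ^{(n)}\longleftarrow Z^{(n)}
\]
are levelwise weak equivalences of towers under $Z$. The derived functor of a
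Quillen equivalence detects truncations and homotopy limits, so
Theorems~\ref{t:rect}, \ref{t:trunc} and~\ref{t:conv} give the result.
\end{proof}

\begin{thebibliography}{DDK}

\bibitem[Bar]{Bar}
C.~Barwick, \emph{On left and right model categories and left and right Bousfield
localizations}, Homology Homotopy Appl. 12 (2010), 245--320.

\bibitem[Con]{Con}
V.~Constantin, \emph{Higher covering spaces in an $\infty$-topos},
arXiv:2607.14773 (2026).

\bibitem[DDK]{DDK}
E.~Dror, W.~G.~Dwyer and D.~M.~Kan, \emph{Equivariant maps which are self
homotopy equivalences}, Proc. Amer. Math. Soc. 80 (1980), 670--672.

\bibitem[DK]{DK}
W.~G.~Dwyer and D.~M.~Kan, \emph{Function complexes for diagrams of simplicial
sets}, Indag. Math. 45 (1983), 139--147.

\bibitem[GJ]{GJ}
P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progress in
Mathematics 174, Birkh\"auser, 1999.

\bibitem[HP1]{HP1}
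Y.~Harpaz and M.~Prasma, \emph{The Grothendieck construction for model
categories}, Adv. Math. 281 (2015), 1306--1363.

\bibitem[HP2]{HP2}
Y.~Harpaz and M.~Prasma, \emph{An integral model structure and truncation theory
for coherent group actions}, arXiv:1506.04117 (2015).

\bibitem[Hir]{Hir}
P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Mathematical
Surveys and Monographs 99, Amer. Math. Soc., 2003.

\bibitem[Lur]{Lur}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170,
Princeton University Press, 2009.

\bibitem[Pra]{Pra}
M.~Prasma, \emph{Segal group actions}, arXiv:1311.4749 (2013).

\bibitem[RSS]{RSS}
C.~Rezk, S.~Schwede and B.~Shipley, \emph{Simplicial structures on model
categories and functors}, Amer. J. Math. 123 (2001), 551--575.

\bibitem[Rie]{Rie}
E.~Riehl, \emph{Categorical homotopy theory}, Cambridge University Press, 2014.

\bibitem[Seg]{Seg}
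G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974),
293--312.

\bibitem[Shu]{Shu}
M.~Shulman, \emph{Reedy categories and their generalizations},
arXiv:1507.01065 (2015).

\bibitem[Sta]{Sta}
A.~E.~Stanculescu, \emph{Bifibrations and weak factorisation systems}, Appl.
Categ. Structures 20 (2012), 19--30.

\bibitem[Ste]{Ste}
D.~Stevenson, \emph{D\'ecalage and Kan's simplicial loop group functor},
arXiv:1112.0474 (2011).

\end{thebibliography}

\end{document}
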